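# Nonexistence of tight relative designs on few shells of the binary Hamming scheme

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bannai, Bannai and Bannai studied the existence of tight relative $2e$-designs on two shells of $H(n,2)$ for $e=1$ and $n\le 30$. We treat unrestricted $n$. On two shells there is no nontrivial example with $e=3$, and there are only finitely many in total with $e\ge4$. For large $e$, a nontrivial example needs more than $e/60$ shells. This follows from an improvement of the classical bound $t\le 2s$ for $t$-designs with $s$ intersection numbers. For $e=1$ we extend their nonexistence results to all $n$.

## 1. Introduction

Identify the vertices of $H(n,2)$ with subsets of $\{1,\dots,n\}$ and with their $0/1$ vectors. The *shell* $X_r$ consists of the $r$-subsets. Let $\mathrm{Pol}_k(S)$ be the space of functions on $S\subseteq\{0,1\}^n$ given by real polynomials of degree at most $k$.

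Let $Y$ be a set of vertices with positive weights $w$. Let $S$ be the union of the shells meeting $Y$, and let $W_r$ be the total weight of $Y\cap X_r$. Then $(Y,w)$ is a *relative $t$-design* if
$$\sum_{y\in Y}w(y)f(y)=\sum_r\frac{W_r}{|X_r|}\sum_{x\in X_r}f(x)\qquad(f\in \mathrm{Pol}_t(S)).\tag{1}$$
A relative $2e$-design has $|Y|\ge\dim \mathrm{Pol}_e(S)$ [2], and is *tight* if equality holds. As in [3], it is *nontrivial* if $Y$ contains no whole shell.

An ordinary *$t$-design* is the case of one shell $X_r$ and constant weight. Its *intersection numbers* are the values $|y\cap y'|$ for distinct blocks $y,y'$. A nontrivial $t$-design has $t<r<n-t$, because the indicator of a vertex of $X_r$ has degree at most $\min(r,n-r)$ on $X_r$.

### Previous results

- Bannai, Bannai and Bannai [3] proved that the weight of a tight design is constant on each shell. For $e=1$ and two shells, they obtained a coherent configuration, listed the feasible parameters for $n\le30$, constructed examples from Hadamard matrices, and excluded other parameters case by case. See also [12].
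- Bannai, Bannai and Zhu [5] studied $e=2$ for $n\le50$. The Witt design gives examples with $n=22$.
- The strongest general results are due to Bannai, Bannai, Tanaka and Zhu [4]. For two shells and arbitrary $e$, they obtained a coherent configuration and showed that a certain Hahn polynomial has only integer zeros. They proved a finiteness theorem for each fixed large $e$ under an additional growth restriction on the shells. They describe it as partial evidence that these designs are rare.
- On one shell, a nontrivial $t$-design with $s$ intersection numbers has $t\le 2s$ [6, 9]. Xiang [11] proved that equality, which is the case of tight designs, is impossible for $s\ge3$. The case $t=2s-1$ was studied by Ionin and Shrikhande [7].

### New results

**Theorem A.** *Let $(Y,w)$ be a nontrivial tight relative $2e$-design on two shells of $H(n,2)$.*

1. *We have $e\ne3$.*
2. *If $e\ge4$, then $4e\le n\le n_0$, where $n_0$ is an absolute constant. Thus there are only finitely many such sets $Y$ altogether.*
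3. *Let $e=1$, and let $\alpha_1,\alpha_2$ be the Hamming distances between distinct blocks within the two shells. Then $n$ is not a prime power, and $\gcd(\alpha_1,\alpha_2)\ge4$. If $\gcd(\alpha_1,\alpha_2)=4$, then $n\equiv6\pmod 8$ and the coordinates can be paired as follows. The blocks in one shell form a symmetric design (possibly trivial) on the $n/2$ pairs. The blocks in the other choose one point from each pair, according to the rows of a normalized Hadamard matrix of order $n/2+1$.*

**Theorem B.** *There is an absolute constant $e_0$ such that, for $e\ge e_0$ and every $n$, a tight relative $2e$-design in $H(n,2)$ with $Y\neq S$ meets more than $1+e/60$ shells.*

**Theorem C.** *For $s\ge e_0$, every nontrivial $t$-design with at most $s$ intersection numbers has $t<(2-\frac1{60})s$.*

The constants $n_0,e_0$ are effectively computable, but we have not computed them. We do not determine whether the finite set in Theorem A(2) is empty, and we do not settle $e=2$.

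The case $e=3$ uses the near symmetry of zeros, an idea of Peterson [8] and Bannai [1]. Section 5 is in the spirit of Runge's method. The plan of Section 6, which is to prove $n=O(s)$ and then find a prime in a forbidden interval, follows Xiang [11].

## 2. Preliminaries

Write $[x]_i=x(x-1)\cdots(x-i+1)$ and $(x)_i=x(x+1)\cdots(x+i-1)$.

### Hahn polynomials and a divisibility condition

Let $T=T(n;k,\ell)$ be the size of the intersection of a fixed $k$-subset and a uniformly random $\ell$-subset of an $n$-set. Counting $i$ ordered points in both sets and $u$ ordered points in neither gives
$$\mathbb E\big([T]_i[n-k-\ell+T]_u\big)=\frac{[k]_i[\ell]_i[n-k]_u[n-\ell]_u}{[n]_{i+u}}.$$
For $G(x)=\sum_{i=0}^s g_i[x]_i$, put $G^\sharp(z)=\sum_{i=0}^s g_i[k]_i[\ell]_i[z-i]_{s-i}$. Then, for $s+u\le n$,
$$\mathbb E\big(G(T)[n-k-\ell+T]_u\big)=\frac{[n-k]_u[n-\ell]_u}{[n]_{s+u}}\,G^\sharp(n-u).\tag{2}$$

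For $d\le\min(k,\ell,n-k,n-\ell)$, the monic orthogonal polynomial of degree $d$ for $T$ is the Hahn polynomial
$$H_d^{n;k,\ell}(x)=\sum_{i=0}^d(-1)^i\binom di\frac{(k-d+1)_i(\ell-d+1)_i}{(n-2d+2)_i}[x]_{d-i}.\tag{3}$$
Indeed, the Chu–Vandermonde identity shows that $H_d^\sharp(z)$ is a multiple of $(n-d+1-z)_d$, so (2) vanishes for $u<d$. The same identity gives
$$H_d^{n;k,\ell}(k)=\frac{[k]_d[n-\ell]_d}{(n-2d+2)_d}.\tag{4}$$

Since $(r-x)\binom rx=r\binom{r-1}x$, multiplying the distribution of $T(n;r,r)$ by $r-x$ gives a multiple of the distribution of $T(n-1;r,r-1)$.

**Proposition 1.** *Let $\mathcal D\subset X_r$ be a nontrivial $t$-design with at most $s$ intersection numbers, where $s<t$. Let $F\in\mathbb Z[x]$ be monic of degree $s$ and vanish at these numbers. Then $F$ is orthogonal to all polynomials of degree less than $t-s$ for $T(n-1;r,r-1)$. Moreover,*
$$[n-s]_{t-s}\ \text{ divides both }\ [r]_s[r-1]_s\ \text{ and }\ [n-r]_s[n-r-1]_s.$$

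*Proof.* Fix $y\in\mathcal D$. If $\deg g<t-s$, then $(r-x)F(x)g(x)$ has degree at most $t$ and vanishes at $|y\cap y'|$ for all $y'\in\mathcal D$. So its mean for $T(n;r,r)$ is zero, which is the first claim.

Apply (2) with parameters $(n-1;r,r-1)$. It shows that $F^\sharp\in\mathbb Z[z]$ vanishes at $n-1-u$ for $0\le u<t-s$. Hence $\prod_u(z-n+1+u)$ divides $F^\sharp$ in $\mathbb Z[z]$. Now put $z=s-1$, where $F^\sharp(s-1)=[r]_s[r-1]_s$. Complementing all blocks gives the other divisibility. ∎

### The shells of a tight design

The next two lemmas are essentially known [3, 4]. We include proofs to avoid any extra hypotheses.

**Lemma 2.** *If $(Y,w)$ is a tight relative $2e$-design on $q\le 2e$ shells, then each nonempty $Y\cap X_r$ is a $(2e-q+1)$-design with at most $e$ intersection numbers.*

*Proof.* Give $\mathrm{Pol}_e(S)$ the inner product defined by the right side of (1). Its reproducing kernel $K$ is invariant under coordinate permutations. By (1) and tightness, restriction to $Y$ is an isometry onto $\ell^2(Y,w)$. Therefore
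$$K(y,y')=\delta_{y,y'}/w(y)\qquad(y,y'\in Y).$$
In particular, $w$ is constant on each shell.

Averaging over the stabilizer of $y$ shows that, on each shell, $K(y,x)$ is a polynomial of degree at most $e$ in $|y\cap x|$. On the shell containing $y$, this polynomial is nonzero and independent of $y$, and it vanishes at all intersection numbers.

Finally, apply (1) to $f(x)\prod_{r'\ne r}(|x|-r')$, where $\deg f\le 2e-q+1$ and $r'$ runs over the other shells meeting $Y$. ∎

In the rest of this section and in Sections 3–5, $(Y,w)$ is a nontrivial tight relative $2e$-design on $X_{r_1}\cup X_{r_2}$. Put $Y_\nu=Y\cap X_{r_\nu}$ and $N_\nu=|Y_\nu|$. Each $Y_\nu$ is a nontrivial $(2e-1)$-design, so
$$2e\le r_\nu\le n-2e.\tag{5}$$
We use two dimension formulas [10]. First, $\dim\mathrm{Pol}_k(X_r)=\binom nk$ for $k\le r\le n-k$. Second, $\dim\mathrm{Pol}_e(X_{r_1}\cup X_{r_2})=\binom ne+\binom n{e-1}$ for distinct $r_1,r_2\in[e,n-e]$. Thus
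$$N_1+N_2=\binom{n+1}e.\tag{6}$$

**Lemma 3.** *The zeros of $H_e^{n;r_1,r_2}$ are exactly the numbers $|y\cap y'|$ with $y\in Y_1$, $y'\in Y_2$.*

*Proof.* Fix $y\in Y_1$ and write $K(y,x)=G(|y\cap x|)$ for $x\in X_{r_2}$, with $\deg G\le e$. If $G=0$, then $K$ vanishes between the two shells. Then $\mathrm{Pol}_e(S)=\mathrm{Pol}_e(X_{r_1})\oplus \mathrm{Pol}_e(X_{r_2})$ has dimension $2\binom ne$, contrary to (6).

If $\deg g<e$, the function $(|x|-r_1)g(|y\cap x|)$ lies in $\mathrm{Pol}_e(S)$ and vanishes at $y$, so it is orthogonal to $K(y,\cdot)$. Hence $G$ is a nonzero multiple of $H_e^{n;r_1,r_2}$, and every $|y\cap y'|$ is a zero.

If fewer than $e$ values occurred, some nonzero $g$ of degree less than $e$ would vanish at all of them. Then $g(|y\cap x|)^2$ would have mean zero on the $(2e-1)$-design $Y_2$, hence on $X_{r_2}$. This is impossible by (5). ∎

Put
$$m=n-2e+2,\qquad a_\nu=r_\nu-e+1,\qquad b_\nu=n-r_\nu-e+1,$$
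so that $a_\nu+b_\nu=m$. For $e\ge2$, Proposition 1 gives
$$(m)_{e-1}\mid (a_\nu)_e(a_\nu-1)_e,\qquad (m)_{e-1}\mid (b_\nu)_e(b_\nu-1)_e.\tag{7}$$

## 3. The case $e=1$

We prove Theorem A(3). Each $Y_\nu$ is a $1$-design, so $n\mid N_\nu r_\nu$. If $n$ were a prime power, then $N_1+N_2=n+1$ would make some $N_\nu$ coprime to $n$. This would give $n\mid r_\nu$, which is impossible.

Put $\theta_\nu=\alpha_\nu/2$, and $\hat y=y-(r_\nu/n)\mathbf 1$ for $y\in Y_\nu$. These $N_\nu$ vectors are equidistant and sum to zero, so their Gram matrix is $\theta_\nu(I-J/N_\nu)$. Hence
$$P_\nu=\theta_\nu^{-1}\sum_{y\in Y_\nu}\hat y\hat y^{\mathsf T}$$
is an orthogonal projection of rank $N_\nu-1>0$. By Lemma 3, blocks from different shells meet in $r_1r_2/n$ points, so $P_1P_2=0$. Counting dimensions gives $P_1+P_2=I-J/n$.

For coordinates $i\ne j$, let $d_\nu(i,j)$ be the number of blocks of $Y_\nu$ containing $i$ but not $j$. It is symmetric in $i,j$, and $\sum_jd_\nu(i,j)$ is positive and independent of $i$. The quadratic form of $P_\nu$ at the difference of the $i$th and $j$th unit vectors is $2d_\nu(i,j)/\theta_\nu$. So
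$$d_1/\theta_1+d_2/\theta_2=1.$$
With $g=\gcd(\theta_1,\theta_2)$, it follows that $\delta_\nu=g\,d_\nu/\theta_\nu$ are nonnegative integers with $\delta_1+\delta_2=g$.

Call $i\neq j$ *$\nu$-twins* if $\delta_\nu(i,j)=0$, that is, if they lie in the same blocks of $Y_\nu$. No point has both a $1$-twin $j$ and a $2$-twin $k$, since then $\delta_1(j,k)=\delta_2(j,k)=g$. If $g=1$, all $j\ne i$ are therefore twins of $i$ of a single kind $\nu$. This contradicts $\sum_jd_\nu(i,j)>0$. So $g\ge2$.

Let $g=2$. The number of $1$-twins of $i$ minus its number of $2$-twins is $n-1-\sum_j\delta_1(i,j)$, which is independent of $i$. After renumbering the shells, there are thus no $2$-twins, and the $1$-twin classes have a common size $c$. Let $A$ be the $0/1$ matrix of the relation "in the same class".

A symmetric matrix annihilating $\mathbf 1$ is determined by its quadratic form on differences of unit vectors. So $P_1=\frac12(A-\frac cnJ)$. Its nonzero eigenvalue is $c/2$, whence $c=2$, $N_1=n/2$ and $N_2=n/2+1$. Since $d_1$ is constant between different pairs, $Y_1$ is a symmetric design on the pairs.

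Also $P_2=I-A/2$, so for $y\in Y_2$ the vector $\hat y$ sums to zero on each pair. Thus $y$ contains exactly one point of each pair. Recording the choices by signs gives $n/2+1$ equidistant vectors in $\{\pm1\}^{n/2}$ with sum zero. Their mutual inner products are $-1$. Adjoining a column of ones gives a Hadamard matrix of order $n/2+1>2$, so $n\equiv6\pmod8$. ∎

**Remark.** This contains every nonexistence result in the table of [3], and hence Theorem 2.2(4) there. Each excluded entry has $\gcd(\alpha_1,\alpha_2)=2$, or has $\gcd(\alpha_1,\alpha_2)=4$ with $n\in\{20,28\}$, or has $n=27$.

## 4. The case $e=3$

We prove Theorem A(1). Suppose $e=3$, and put $c_i=(a_1)_i(a_2)_i/(m)_i$. By Lemma 3,
$$H(x)=[x]_3-3c_1[x]_2+3c_2x-c_3$$
has three integer zeros. In particular $3c_1\in\mathbb Z$. Put
$$V=\frac{a_1b_1a_2b_2}{m^2(m+1)}>0,\qquad \eta=\frac{(b_1-a_1)(b_2-a_2)}{m(m+2)}\in(-1,1).$$
Direct expansion gives $c_2=(c_1)_2-V$ and $c_3=(c_1)_3-3V(c_1+1)+V\eta$. Consequently
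$$H(1+c_1+\xi)=\xi^3-\xi-V(3\xi+\eta).$$
The right side is positive at $\xi=-\frac13$ and negative at $\xi=\frac13$, so it has a zero strictly between these points. All its zeros lie in $\frac13\mathbb Z$. Hence $\xi=0$ is a zero, and $\eta=0$.

So $m=2a$ for some $a\in\{a_1,a_2\}$. By (7), $2a+1$ divides $(a-1)a^2(a+1)^2(a+2)$. Multiplying by $2^6$ and reducing modulo $2a+1$ gives $2a+1\mid9$. Thus $n=m+4\le12$. But (5) and $r_1\ne r_2$ require $n\ge13$. ∎

## 5. Each fixed $e\ge4$

**Proposition 4.** *For $e\ge4$, $n$ is bounded by an effectively computable function of $e$.*

We construct a positive number of size $O(m^D)$ that is, up to a bounded factor, divisible by a number of size at least $m^{D+1}$.

### Further integrality conditions

Define $\sigma_\nu$ by
$$N_\nu=\binom n{e-1}\Big(1+\frac{\sigma_\nu}e\Big),\quad\text{that is,}\quad e!\,N_\nu=(m+e)_{e-1}(\sigma_\nu+e).\tag{8}$$
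Then (6) says
$$e!\,(N_1+N_2)=(m+e)_e,\qquad \sigma_1+\sigma_2=m-1.\tag{9}$$

**Lemma 5.** *Fix a shell and drop its index. Then $\sigma>0$. Put $L=ab/\sigma$. Then $eL\in\mathbb Z$, and*
$$(m)_e\ \Big|\ N\prod_{|i|<e}(a+i),\tag{10}$$
$$m\mid ea^2-eL,\tag{11}$$
$$(m)_e\mid (a)_{e-1}(a+1)_{e-1}\big(a(a+e-1)-eL\big).\tag{12}$$
*The same statements hold with $b$ in place of $a$.*

*Proof.* The number of blocks through $2e-1$ given points is $N[r]_{2e-1}/[n]_{2e-1}$, which gives (10). The design property, applied to squares, shows that $\mathrm{Pol}_{e-1}(X_r)$ restricts injectively to the blocks. So $\sigma\ge0$.

Take $F$ as in Proposition 1 with $s=e$ and $t=2e-1$. Put $Z=H_e^{n;r,r}$, $\Psi=H_{e-1}^{n-1;r,r-1}$ and $T=T(n;r,r)$. Both $F$ and $Z$ are monic and orthogonal to all polynomials of degree at most $e-2$ for $T(n-1;r,r-1)$. Hence $F=Z+\kappa\Psi$ for some $\kappa$.

The reproducing kernel of $\mathrm{Pol}_{e-1}(X_r)$, for the uniform probability measure, has the form $R(|x\cap y|)$ with $\deg R\le e-1$. It satisfies $\mathbb ER(T)=1$ and $R(r)=\binom n{e-1}$. Also $\mathbb E\big(R(T)(r-T)g(T)\big)=0$ for $\deg g\le e-2$. So $R$ is a multiple of $\Psi$, and $\Psi(r)=\binom n{e-1}\mathbb E\Psi(T)$.

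Averaging $F(|y\cap\cdot|)$ over the design, for a fixed block $y$, gives $F(r)/N=\mathbb EF(T)=\kappa\,\mathbb E\Psi(T)$. By (8) and (4), this says
$$\frac{\kappa\sigma}e=\frac{Z(r)}{\Psi(r)}=\frac{ab}m.$$
Hence $\sigma>0$ and $\kappa=eL/m$.

By (3), the coefficient of $[x]_{e-1}$ in $F$ is $(eL-ea^2)/m$. Also $(-1)^eF(0)$ is the right side of (12) divided by $(m)_e$. Both are integers. Complementing the blocks exchanges $a$ and $b$ and preserves $N,\sigma,L$. ∎

### The primes dividing $m+j$

In the rest of this section, constants depend only on $e$. For a prime $p$, let $v=v_p$ be the $p$-adic valuation. Write $\lambda\succeq\lambda'$ if $\lambda\ge\lambda'-v(C)$, where $C$ is a constant positive integer, independent of $p$ and of the design.

**Lemma 6.** *Let $0\le j\le e-1$ and $\alpha=v(m+j)$. There are integers $i_1,i_2$ and numbers $\beta_1,\beta_2$ with*
$$v(a_\nu+i_\nu)\succeq\beta_\nu,\qquad v(b_\nu+j-i_\nu)\succeq\beta_\nu\qquad(\nu=1,2),$$
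*such that one of the following holds.*

- **(A)** *$0\le i_1,i_2\le j$. Moreover $\{\beta_1,\beta_2\}=\{\alpha,\alpha/2\}$ if $j\le e-2$, and $\beta_1=\beta_2=\alpha$ if $j=e-1$.*
- **(B)** *$j\le e-2$ and $\beta_1=\beta_2=\alpha$. For some $\nu$ we have $i_\nu\in\{-1,j+1\}$, $i_{3-\nu}\in\{0,j\}$ and $v(L_\nu-1)\succeq\alpha$.*
- **(C)** *$j=e-1$. For some $\nu$ we have $i_\nu\in\{0,j\}$, $\beta_\nu=\alpha$ and $\beta_{3-\nu}=0$.*

*Proof.* Write $z\equiv z'$ if $v(z-z')\succeq\alpha$. Call $z$ a *unit* if $0\succeq v(z)\succeq0$. Among the integers $z+i$ with $i$ in a bounded range, all but one are units: if $z+i_0$ has the largest valuation, then $v(z+i)\le v(i-i_0)$ for $i\neq i_0$.

We may assume $\alpha>v(C_0)$, where the constant $C_0$ is chosen after the finitely many constants implied below. Otherwise $0\succeq\alpha$, and (A) holds with $i_1=i_2=0$. Under this assumption we have:

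(∗) A unit cannot have valuation $\succeq\alpha/2$. If $v(z)\succeq\alpha/2$ and $c$ is a bounded nonzero integer, then $v(z+c)=v(c)$, so $z+c$ is a unit.

*Step 1.* The numbers $m+e,\dots,m+2e-1$ are units, so by (9) some $N_\mu$ is a unit. For any such $\mu$, (10) gives $a_\mu+i\equiv0$ and $b_\mu+l\equiv0$ for some $|i|,|l|<e$. Adding these and subtracting $m+j$ gives $i+l=j$, by (∗). Put $i_\mu=i$.

*Step 2: $j\le e-2$.* By (7), for each $\nu$ there are $i,l\in[-1,e-1]$ with $v(a_\nu+i)\succeq\alpha/2$ and $v(b_\nu+l)\succeq\alpha/2$. By (∗), again $i+l=j$, and for $\nu=\mu$ this $i$ is the one from Step 1. Put $i_\nu=i$. If both $i_\nu$ lie in $[0,j]$, then (A) holds.

Otherwise $i=-1$ or $l=-1$ for some shell. By symmetry, assume $i_1=-1$. The factor $a_1-1$ occurs only once in (7), so $a_1\equiv1$ and $b_1+j+1\equiv0$. Then $(a_1)_{e-1}(a_1+1)_{e-1}$ is a unit, and (12) gives $L_1\equiv1$. By (9),
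$$L_1\sigma_2=L_1(m-1)-a_1b_1=(L_1-1)(m-1)-(a_1-1)(b_1-1)\equiv0.$$
Hence $\sigma_2\equiv0$ and $a_2b_2=L_2\sigma_2\equiv0$. So $a_2,b_2$ are not both units, and (∗) forces $i_2\in\{0,j\}$.

If $j\ge1$, one of $a_2,b_2$ is a unit, so the other is $\equiv0$. If $j=0$, then $a_2^2=ma_2-a_2b_2\equiv0$, so $L_2\equiv0$ by (11). Then $v(a_2b_2)=v(L_2\sigma_2)\succeq2\alpha$, and again one of $a_2,b_2$ is $\equiv0$. In either case, since $a_2+i_2$ and $b_2+j-i_2$ sum to $m+j$, both are $\equiv0$. This is (B).

*Step 3: $j=e-1$.* Step 1 gives $0\le i_\mu\le j$. If $i_\mu\in\{0,j\}$, then (C) holds. Otherwise $a_\mu b_\mu=L_\mu\sigma_\mu$ is a unit, so $0\succeq v(\sigma_\mu)$. By (9),
$$\sigma_{3-\mu}+e=(m+j)-\sigma_\mu,$$
which has the same valuation as $\sigma_\mu$. By (8), $N_{3-\mu}$ is also a unit. So Step 1 applies to both shells, and (A) holds. ∎

### Proof of Proposition 4

Number the shells so that $\sigma_2\ge\sigma_1$. Then $(m-1)/2\le\sigma_2<m-1$ and $m-1\le a_2b_2\le m^2/4$. Hence $1<L_2\le m$.

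Take nonnegative integers $\omega$ and $f_\nu(0),f_\nu(1),f_\nu(2)$, and set $f_\nu(i)=0$ for all other $i$. Put
$$\Phi=(L_2-1)^\omega\prod_{\nu=1}^2\prod_{i=0}^2\big((a_\nu+i)(b_\nu+i)\big)^{f_\nu(i)},\qquad D=\omega+2\sum_{\nu,i}f_\nu(i).$$
Then $0<\Phi\le(m+2)^D$, and $e^\omega\Phi$ is an integer.

For fixed $j$, let $\varphi_\nu(i)=f_\nu(i)+f_\nu(j-i)$ and $\psi_\nu=\min_{0\le i\le j}\varphi_\nu(i)$. Lemma 6 gives $v(\Phi)\succeq h\,v(m+j)$, where $h$ is as follows.

- In case (A), $h=\min(\psi_1+\psi_2/2,\ \psi_1/2+\psi_2)$. If $j=e-1$, we may take $h=\psi_1+\psi_2$.
- In case (B), $h=\min\big(\varphi_1(-1)+\varphi_2(0),\ \varphi_2(-1)+\varphi_1(0)+\omega\big)$.
- In case (C), $h=\min(\varphi_1(0),\varphi_2(0))$.

For $e=4$, take $f_1=(10,4,0)$, $f_2=(12,5,1)$ and $\omega=3$, so $D=67$. For $e\ge5$, take $f_1=f_2=(4,2,1)$ and $\omega=0$, so $D=28$. The following values of $h$ are then valid.

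| | $j=0$ | $j=1$ | $j=2$ | $j=3$ | $j=4$ |
|---|---|---|---|---|---|
| $e=4$, (A) | 32 | 22.5 | 13 | 10 | |
| $e=4$, (B) or (C) | 28 | 17 | 13 | 10 | |
| $e\ge5$, (A) | 12 | 9 | 6 | 4.5 | 3 |
| $e\ge5$, (B) or (C) | 10 | 7 | 5 | 4 | 4 |

Let $h_j$ be the smaller of the two relevant entries. Then $\sum_jh_j=68$ for $e=4$, and $\sum_jh_j=29$ for $e\ge5$. In both cases $\sum_jh_j=D+1$.

For each prime, all but one of the numbers $m+j$ are units. Hence $v(\Phi)\succeq\sum_jh_j\,v(m+j)$ for every prime. So, for a constant $C$, the number $C\Phi/\prod_j(m+j)^{h_j}$ is a positive integer. Thus
$$m^{D+1}\le C(m+2)^D,$$
which bounds $m$. ∎

## 6. Large strength

### Proof of Theorem C

Suppose a nontrivial $t$-design in $X_r$ has at most $s$ intersection numbers and $t\ge(2-\frac1{60})s$. We derive a contradiction for large $s$. All implied constants in this section are absolute and effective. Note that $n>2t>3.9s$.

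Put $a=r-s$, $b=n-r-s$ and $\Lambda=\log(n/s)$, all of which are positive. Let $\mathcal J$ be the set of integers in $(s/60,s]$. For $j\in\mathcal J$ we have $n/3\le a+b+j\le n$. By Proposition 1, each such $a+b+j$ divides both $\big((a)_{s+1}\big)^2$ and $\big((b)_{s+1}\big)^2$.

Call a prime *large* if it exceeds $2s$. Suppose a large prime $p$ divides $a+b+j$, with $j\in\mathcal J$, to the exact power $\alpha\ge1$. Then $j$ is determined by $p$. Also $p$ divides exactly one $a+i$ and exactly one $b+l$ with $0\le i,l\le s$, each to a power at least $\alpha/2$. Since $p\mid i+l-j$ and $|i+l-j|<p$, we obtain
$$i+l=j,\qquad p^{\lceil\alpha/2\rceil}\ \text{ divides }\ a+i,\quad b+l,\quad a-b+(i-l).\tag{13}$$

**Two estimates.** For a nonzero integer $z$, let $z^*$ be its largest positive divisor composed of large primes.

For $k\le s$ consecutive nonzero integers of absolute value at most $n$,
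$$\sum\log z^*\le k\Lambda+O(s).\tag{14}$$
Indeed, their product is divisible by $k!$, which has no large prime factor, and $\log k!\ge k\log s-O(s)$.

For $k\le s$ consecutive integers, or consecutive odd integers, in $[n/3,n]$,
$$\sum\log z^*\ge(k-\pi(2s))\Lambda-O(s).\tag{15}$$
Here we use a classical device of Erdős. For each prime $p\le2s$, delete a term with the largest $p$-adic valuation. Any remaining term has valuation at most that of the difference between its position and the deleted position. So the product of $z/z^*$ over the remaining terms divides $(k-1)!$. The sum in (15) is therefore at least $(k-\pi(2s))\log(n/3)-k\log s$. Now use $\pi(2s)\log s=O(s)$.

We next show that $\Lambda=O(1)$. Put $M=s/4$.

**Case 1: $|a-b|<M$.** In (13) we have $|a-b+i-l|<p$. So $a+i=b+l$, and $a+b+j$ is even. Thus the odd numbers among the $a+b+j$, $j\in\mathcal J$, have no large prime factor. For large $s$ there are at least $s/3$ of them. Then (15) gives $(s/3-\pi(2s))\Lambda=O(s)$, so $\Lambda=O(1)$.

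**Case 2: $|a-b|\ge M$.** Write $z_+=\max(z,0)$, and define
$$f(i)=2(2M-i)_+^2,\qquad g(u)=(M^2-u^2)_+,$$
$$h(j)=\tfrac12\big((5M-j)_+^2+(3M-j)_+^2\big).$$
We claim that
$$f(i)+f(l)+g(i-l)\ge h(i+l).\tag{16}$$
With $z=4M-i-l$ and $u=|i-l|$, the left side is $\frac12\big((z+u)_+^2+(z-u)_+^2\big)+g(u)$. The derivative of the first summand in $u$ lies in $[0,2u]$. So the expression is nonincreasing on $[0,M]$ and nondecreasing afterwards. Its value at $u=M$ is $h(i+l)$, which proves (16).

By (13) and (16), comparing the coefficients of $\log p$ for each large prime gives
$$\frac12\sum_{j\in\mathcal J}h(j)\log(a+b+j)^*\le\sum_{i\ge0}f(i)\big(\log(a+i)^*+\log(b+i)^*\big)+\sum_{|u|<M}g(u)\log(a-b+u)^*.$$
Here every $a-b+u$ is nonzero, because $|a-b|\ge M$.

On their ranges of summation, $f,g,h$ are $O(s^2)$, and their superlevel sets are intervals of at most $s$ integers. Apply (14) and (15) to these intervals and integrate over the level. Since $\pi(2s)=o(s)$, we get
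$$\Big(\frac12\sum_{j\in\mathcal J}h(j)-2\sum_{i\ge0}f(i)-\sum_ug(u)-o(s^3)\Big)\Lambda\le O(s^3).\tag{17}$$
Comparison with integrals gives
$$2\sum_{i\ge0}f(i)+\sum_ug(u)=\Big(\frac{32}3+\frac43\Big)M^3+O(s^2)=12M^3+O(s^2).$$
Since $\mathcal J$ runs from $M/15$ to $4M$, it also gives
$$\frac12\sum_{j\in\mathcal J}h(j)=\frac{(74/15)^3-1+(44/15)^3}{12}M^3+O(s^2)=\frac{487033}{40500}M^3+O(s^2).$$
As $487033/40500>12$, inequality (17) yields $\Lambda=O(1)$.

**Conclusion.** In both cases $3.9s<n\le Cs$ for an absolute constant $C$. By the prime number theorem, for large $s$ there is a prime $p\in[n-3s/2,\,n-s]$. It is large, and $p=a+b+j$ for some $j\in\mathcal J$. By (13), $p\mid a+i$ for some $0\le i\le j$. But $0<a+i<a+b+j=p$, a contradiction. ∎

### Proofs of Theorem B and Theorem A(2)

Let $e\ge e_0$, and suppose a tight relative $2e$-design with $Y\ne S$ meets $q\le1+e/60$ shells. By Lemma 2, some $Y\cap X_r$ is a nontrivial design with at most $e$ intersection numbers and strength $2e-q+1\ge(2-\frac1{60})e$. This contradicts Theorem C and proves Theorem B.

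In particular, a nontrivial tight relative $2e$-design on two shells has $e<\max(e_0,60)$. Proposition 4 bounds $n$ for each of the finitely many remaining $e\ge4$, and (5) gives $n\ge4e$. This proves Theorem A(2). ∎

## References

1. Ei. Bannai, On tight designs, *Quart. J. Math. Oxford* 28 (1977).
2. Ei. Bannai and Et. Bannai, Remarks on the concepts of $t$-designs, *J. Appl. Math. Comput.* 40 (2012).
3. Ei. Bannai, Et. Bannai and H. Bannai, On the existence of tight relative 2-designs on binary Hamming association schemes, *Discrete Math.* 314 (2014); arXiv:1304.5760.
4. Ei. Bannai, Et. Bannai, H. Tanaka and Y. Zhu, Tight relative $t$-designs on two shells in hypercubes, and Hahn and Hermite polynomials, *Ars Math. Contemp.* 22 (2022); arXiv:2006.02054.
5. Ei. Bannai, Et. Bannai and Y. Zhu, Relative $t$-designs in binary Hamming association scheme $H(n,2)$, *Des. Codes Cryptogr.* 84 (2017); arXiv:1512.01726.
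6. P. Delsarte, An algebraic approach to the association schemes of coding theory, *Philips Res. Rep. Suppl.* 10 (1973).
7. Y. J. Ionin and M. S. Shrikhande, $(2s-1)$-designs with $s$ intersection numbers, *Geom. Dedicata* 48 (1993).
8. C. Peterson, On tight 6-designs, *Osaka J. Math.* 14 (1977).
9. D. K. Ray-Chaudhuri and R. M. Wilson, On $t$-designs, *Osaka J. Math.* 12 (1975).
10. Z. Xiang, A Fisher type inequality for weighted regular $t$-wise balanced designs, *J. Combin. Theory Ser. A* 119 (2012).
11. Z. Xiang, Classification of tight $2s$-designs with $s\ge2$, arXiv:2312.14778.
12. H. Yue, B. Hou and S. Gao, Note on the tight relative 2-designs on $H(n,2)$, *Discrete Math.* 338 (2015).
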